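\documentclass[a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\haf}{haf}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Scalar products without the Bethe equations]
{Scalar products in the six-vertex model without the Bethe equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slavnov's determinant evaluates the scalar product of the XXZ spin-$\frac12$ chain when one set of rapidities solves the Bethe equations. For every anisotropy $\Delta$, we determine whether a comparable formula exists when both sets are free. At $\Delta=\pm\frac12$ we express the $N$-particle scalar product through a Pfaffian of size $2N$. At $\Delta=\pm\frac1{\sqrt2}$ we express its sixth power through a determinant of size $12N$, built from the Lie algebra $E_6$. Apart from the classical case $\Delta=0$, this list is complete unless the permanent is easy to compute: for all other $\Delta$, and for the XXX chain, the scalar product is at least as hard as the permanent, even when the chain is homogeneous.
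\end{abstract}

\maketitle

\section{Introduction}

The algebraic Bethe Ansatz \cite{kbi} builds the states of an integrable model from a pseudo-vacuum $|0\rangle$ and the off-diagonal entries $B,C$ of a monodromy matrix. Norms, form factors and correlation functions are then obtained from the scalar product
\begin{align}
S_N=\langle 0|C(u_1)\ldots C(u_N)B(v_1)\ldots B(v_N)|0\rangle .
\label{SP}
\end{align}
For the XXZ chain, V~E~Korepin wrote (\ref{SP}) as a sum of $\binom{2N}{N}$ terms \cite{kor}. Each term contains two domain wall partition functions, which were evaluated by A~G~Izergin \cite{ize}.

N~A~Slavnov showed that this sum collapses to one determinant if $\{v\}$ solves the Bethe equations \cite{sla}. Further proofs use the $F$-basis \cite{kmt} or a linear system \cite{bs}, and M~Wheeler gave one by an Izergin--Korepin procedure \cite{whe}. All of them need the Bethe equations. When both sets of rapidities are free there are multiple integral formulae \cite{dgs,gal}, but to our knowledge a determinant or Pfaffian has only been available at the free fermion point $\Delta=0$. In particular, A~Garbali's evaluation at $\Delta=-\frac12$ takes one of the two vectors to be the ground state \cite{gar}.

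Our aim is to find exactly when the Bethe equations can be dispensed with. In the first part of the paper we remove them at four more values of $\Delta$, for all $N$, all chain lengths and arbitrary inhomogeneities. Up to an explicit prefactor, $S_N$ is a Pfaffian at $\Delta=\pm\frac12$ (theorem \ref{th-pf}), and $S_N^6$ is a determinant at $\Delta=\pm\frac1{\sqrt2}$ (theorem \ref{th-e6}). Both formulae compute $S_N$ in polynomial time. The first rests on identities of S~Okada \cite{oka}. For the second we identify $S_N$ with a soliton $\tau$-function of the affine algebra $E_6^{(1)}$. The idea of relating such $\tau$-functions to determinants in a matrix representation is well established, see for example \cite{cw}; we prove the version that we need.

In the second part we show that for every $\Delta\notin\{0,\pm\frac12,\pm\frac1{\sqrt2}\}$ the permanent of an arbitrary matrix can be extracted from polynomially many scalar products (theorem \ref{th-hard}). A determinant or Pfaffian of polynomial size for $S_N$, or for a power of it, with efficiently computable entries, would therefore refute L~G~Valiant's conjecture $\mathrm{VP}\neq\mathrm{VNP}$ \cite{val,bur}. The reduction is unconditional, and the non-existence of formulae is conditional on that conjecture. The complexity of the six-vertex model was classified in \cite{cfx,cfs} for fixed weights on an arbitrary input graph. Those results do not cover the present problem, in which the lattice is a rectangle and the input consists of rapidities.

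The paper is arranged as follows. In \S\ref{s-xxz} we fix notation and recall the sum formula, and in \S\ref{s-exp} we rewrite it in terms of Cauchy-like minors. The resulting sum is evaluated at $\Delta=\pm\frac12$ in \S\ref{s-pf} and at $\Delta=\pm\frac1{\sqrt2}$ in \S\ref{s-e6}. In \S\ref{s-gas} we find an attractive lattice gas inside the scalar product at all remaining values of $\Delta$, and in \S\ref{s-hard} we use this gas to compute permanents.

\section{XXZ spin-$\frac12$ chain}
\label{s-xxz}

\subsection{$R$-matrix and monodromy matrix}

We use the conventions of \cite{whe}. Let $[u]=\sinh u$, $\Delta=\cosh\gamma$ and
\begin{align*}
R(u,v)=
\begin{pmatrix}
[u-v+\gamma]&0&0&0\\
0&[u-v]&[\gamma]&0\\
0&[\gamma]&[u-v]&0\\
0&0&0&[u-v+\gamma]
\end{pmatrix}.
\end{align*}
On a chain of $M\geq N$ sites, $B(u)$ and $C(u)$ are the upper and lower off-diagonal entries of $R_{a1}(u,w_1)\ldots R_{aM}(u,w_M)$ in the auxiliary space, and $|0\rangle$ has all spins up. No relation between the rapidities is assumed. We pass to the variables
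\begin{align*}
x_i=e^{2u_i},\qquad y_j=e^{2v_j},\qquad z_k=e^{2w_k},\qquad t=e^{2\gamma}\neq1 .
\end{align*}
The values $\Delta=0,\ \pm\frac12,\ \pm\frac1{\sqrt2}$ correspond to $t$ being a root of unity of order $2,3,4$, respectively.

\subsection{Izergin determinant}

Define
\begin{align*}
h(x,y)=tx-y,\qquad f(x,y)=\frac{tx-y}{x-y},\qquad
\kappa_m(x,y)=(x-t^my)(x-t^{-m}y)=\kappa_m(y,x),
\end{align*}
together with the vacuum eigenvalues
\begin{align}
a(s)=\prod_{k=1}^M(ts-z_k),\qquad d(s)=\prod_{k=1}^M(s-z_k).
\label{ad}
\end{align}
When an argument of one of these functions is a set, the product over that set is meant. For two sets $x,y$ of size $n$, let
\begin{align*}
\delta(x,y)=\prod_{i<j}(x_i-x_j)(y_j-y_i),\qquad
\Omega(x|y)=\left(\frac1{(x_i-y_j)(tx_i-y_j)}\right)_{i,j=1}^n,\qquad
K(x|y)=\frac{h(x,y)\det\Omega(x|y)}{\delta(x,y)} .
\end{align*}
The function $K(x|y)\prod_{i,j}(x_i-y_j)$ is a polynomial, symmetric in $x$ and in $y$. It is the domain wall partition function up to normalization. Directly from the determinant one has Korepin's recursion
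\begin{align}
K\big(x\cup\{t^{-1}s\}\,\big|\,y\cup\{s\}\big)=\frac{t^n}{t^{-1}s-s}\,K(x|y).
\label{rec}
\end{align}

\subsection{Sum formula for $S_N$}

For $I\subseteq\{1,\ldots,N\}$ write $\bar I$ for the complement and $x_I=\{x_i\}_{i\in I}$. The sum formula can be found in \cite{kor}, in chapter IX of \cite{kbi}, and as the case $b=0$ of proposition 3.1 in \cite{prs}. In our variables it reads
\begin{align}
S_N&=\frac{(t-1)^N}{4^{MN}}
\exp\Big(-\gamma N(N+M)-(M-1)\sum_i(u_i+v_i)-2N\sum_kw_k\Big)\,\cS,
\nonumber\\
\cS&=\sum_{|I|=|J|}a(x_I)\,d(x_{\bar I})\,d(y_J)\,a(y_{\bar J})\,
K(y_J|x_I)\,K(x_{\bar I}|y_{\bar J})\,f(x_{\bar I},x_I)\,f(y_J,y_{\bar J}).
\label{sum}
\end{align}
From now on we work with $\cS$, which is a polynomial of degree less than $M$ in each $x_i$ and $y_j$. If the $4N$ numbers $a(x_i),d(x_i),a(y_j),d(y_j)$ are treated as independent variables, we call (\ref{sum}) the \emph{generalized scalar product}.

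At $t=-1$ both Izergin determinants are of Cauchy type, and (\ref{sum}) is the Laplace expansion of the classical formula
\begin{align}
\cS=\frac{\prod_{i<j}(x_i+x_j)(y_i+y_j)}{\delta(x,y)}
\det\left(\frac{a(x_i)d(y_j)-d(x_i)a(y_j)}{y_j-x_i}\right)_{i,j=1}^N .
\label{ff}
\end{align}

\section{Expansion of $\cS$ in minors}
\label{s-exp}

All formulae for $\cS$ in \S\S\ref{s-exp}--\ref{s-e6} are identities of rational functions, and hold for the generalized scalar product.

\subsection{Arbitrary anisotropy}

Let $\Omega=\Omega(x|y)$ be the $N\times N$ Izergin matrix, and $\Theta$ the transpose of its inverse. Put
\begin{align}
p_i=-t\,\frac{a(x_i)}{d(x_i)}\,\frac{\prod_{k\neq i}(tx_k-x_i)}{\prod_k(tx_i-y_k)},
\qquad
q_j=\frac{d(y_j)}{a(y_j)}\,\frac{\prod_{k\neq j}(ty_j-y_k)}{\prod_k(tx_k-y_j)},
\label{pq}
\end{align}
and abbreviate $p_I=\prod_{i\in I}p_i$, $q_J=\prod_{j\in J}q_j$. We write $\det_{IJ}$ for the minor with rows $I$ and columns $J$.

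\begin{lemma}
\label{l-tau}
We have $\cS=d(x)\,a(y)\,K(x|y)\,\tau$, where
\begin{align}
\tau=\sum_{|I|=|J|}p_Iq_J\;
{\det}_{IJ}\left(\frac1{(x_i-y_j)(x_i-ty_j)}\right){\det}_{IJ}(\Theta)\;
\frac{\kappa_1(x_I,y_J)}
{\prod_{i<i'\in I}\kappa_1(x_i,x_{i'})\prod_{j<j'\in J}\kappa_1(y_j,y_{j'})}.
\label{tau}
\end{align}
\end{lemma}

\begin{proof}
Consider the last four factors of a term in (\ref{sum}). Their denominators multiply to $(-1)^{\sum I+\sum J}\delta(x,y)$. By Jacobi's identity,
\begin{align*}
(-1)^{\sum I+\sum J}{\det}_{\bar I\bar J}(\Omega)=\det\Omega\cdot{\det}_{IJ}(\Theta),
\end{align*}
while $\det\Omega(y_J|x_I)$ is the first minor in (\ref{tau}). The factors $h$ multiply to
\begin{align*}
h(x_{\bar I}\cup y_J,\,x_I\cup y_{\bar J})
=h(x,y)\,\frac{h(x,x_I)}{h(x_I,y)}\,\frac{h(y_J,y)}{h(x,y_J)}\,
\frac{h(x_I,y_J)\,h(y_J,x_I)}{h(x_I,x_I)\,h(y_J,y_J)} .
\end{align*}
The diagonal factors $h(x_i,x_i)$ and $h(y_j,y_j)$ cancel. In the last fraction we use $h(s,s')h(s',s)=-t\kappa_1(s,s')$. This produces the ratio in (\ref{tau}) and a factor $(-t)^{|I|}$, which is included in $p_I$.
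\end{proof}

\subsection{Roots of unity of order three and four}

Let $t$ have order $\ell\in\{3,4\}$, and set $X_i=x_i^\ell$, $Y_j=y_j^\ell$. For any matrix $R$ define the Cauchy-like minor
\begin{align*}
\cC_{IJ}[R]={\det}_{IJ}\left(\frac{R_{ij}}{X_i-Y_j}\right).
\end{align*}
When all $R_{ij}=1$ this is Cauchy's determinant, $\cC_{IJ}[1]=\delta(X_I,Y_J)/\prod_{i\in I,j\in J}(X_i-Y_j)$.

\begin{lemma}
\label{l-three}
For $\ell\in\{3,4\}$ we have
\begin{align}
\tau=\sum_{|I|=|J|}p_Iq_J\,\frac{\cC_{IJ}[R^1]\,\cC_{IJ}[R^2]\,\cC_{IJ}[R^3]}{\cC_{IJ}[1]},
\label{three}
\end{align}
with
\begin{align*}
R^1_{ij}=\frac{X_i-Y_j}{(x_i-y_j)(x_i-ty_j)},\qquad
R^2_{ij}=\sum_{k,l=1}^N\Theta_{il}\Theta_{kj}\,(X_k-Y_l)\,\Omega_{kl},\qquad
R^3_{ij}=\kappa_1(x_i,y_j).
\end{align*}
\end{lemma}

\begin{proof}
The first minor in (\ref{tau}) is $\cC_{IJ}[R^1]$. Regard $X,Y$ as diagonal matrices. The $(j,i)$ entry of $\Omega^{-1}(X\Omega-\Omega Y)\Omega^{-1}=\Omega^{-1}X-Y\Omega^{-1}$ reads $R^2_{ij}=(X_i-Y_j)\Theta_{ij}$, so the second minor is $\cC_{IJ}[R^2]$. Finally, for both values of $\ell$,
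\begin{align*}
\kappa_1(x,y)=\frac{x^\ell-y^\ell}{x^{\ell-2}-y^{\ell-2}} .
\end{align*}
Hence $\cC_{IJ}[R^3]$ is Cauchy's determinant in the variables $x_i^{\ell-2},y_j^{\ell-2}$, and the last factor of (\ref{tau}) equals $\cC_{IJ}[R^3]/\cC_{IJ}[1]$.
\end{proof}

The matrices $R^1,R^2,R^3$ turn out to have rank at most $2,2,3$ when $\ell=3$, and at most $3,3,2$ when $\ell=4$. These small ranks allow us to perform the sum.

\section{Scalar product at $\Delta=\pm\frac12$}
\label{s-pf}

\subsection{Two Pfaffian identities}

For variables $Z_k,\alpha_k$ with $1\leq k\leq2n$, let $V(\alpha)$ be the determinant whose $k^{\rm th}$ row is $(1,Z_k,\ldots,Z_k^{n-1},\alpha_k,\alpha_kZ_k,\ldots,\alpha_kZ_k^{n-1})$. Okada's identities \cite[theorems 4.2, 4.7]{oka}, see also \cite{iotz}, are
\begin{align*}
\det\left(\frac{\alpha_{n+j}-\alpha_i}{Z_{n+j}-Z_i}\right)_{i,j=1}^n
=\frac{(-1)^{\binom n2}V(\alpha)}{\prod_{i,j}(Z_{n+j}-Z_i)},
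\qquad
\Pf\left(\frac{(\alpha_l-\alpha_k)(\alpha'_l-\alpha'_k)}{Z_l-Z_k}\right)_{k,l=1}^{2n}
=\frac{V(\alpha)V(\alpha')}{\prod_{k<l}(Z_l-Z_k)} .
\end{align*}
Eliminating $V$ and using Cauchy's determinant, we obtain for any vectors $\beta_k\in\mathbb C^2$
\begin{align}
\Pf\left(\frac{(\alpha_k-\alpha_l)\det(\beta_k,\beta_l)}{Z_k-Z_l}\right)
=(-1)^{\binom n2}\,
\frac{\det\Big(\frac{\alpha_i-\alpha_{n+j}}{Z_i-Z_{n+j}}\Big)\,
\det\Big(\frac{\det(\beta_i,\beta_{n+j})}{Z_i-Z_{n+j}}\Big)}
{\det\Big(\frac1{Z_i-Z_{n+j}}\Big)} .
\label{okada}
\end{align}
Indeed, by homogeneity it suffices to take $\beta_k=(1,\alpha'_k)$, and the sign can be read off from the poles at $Z_{n+i}=Z_i$.

We also need the standard summation formula for skew-symmetric matrices of even size,
\begin{align}
\sum_{L}\Pf(\cA_L)\Pf(\cB_L)=\Pf(\cB)\,\Pf(\cA-\cB^{-1}),
\label{pfsum}
\end{align}
where $L$ runs over index sets of even size and $\cA_L,\cB_L$ are principal submatrices. Both sides are invariant under $\cA\mapsto g^{\rm T}\cA g$, $\cB\mapsto g^{-1}\cB(g^{-1})^{\rm T}$, and they agree by direct expansion when $\cB$ is a direct sum of $2\times2$ blocks.

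\subsection{Pfaffian expression for $\cS$}

\begin{theorem}
\label{th-pf}
Let $t$ be a primitive cube root of unity. For $1\leq i,j\leq N$ define
\begin{align*}
\alpha_i=x_i,\qquad \alpha_{N+j}=t^2y_j,\qquad
\beta_i=\sum_{l=1}^N\Theta_{il}\,(1,y_l),\qquad
\beta_{N+j}=\sum_{k=1}^N\Theta_{kj}\,(1,t^2x_k),
\end{align*}
and, with $p_i,q_j$ as in (\ref{pq}), form the $2N\times2N$ skew-symmetric matrices
\begin{align*}
\cA=\left(\frac{\det(\beta_k,\beta_l)}{\alpha_k^2+\alpha_k\alpha_l+\alpha_l^2}\right)_{k,l=1}^{2N},
\qquad
\cB=\begin{pmatrix}0&P\\-P^{\rm T}&0\end{pmatrix},
\qquad
P_{ij}=\frac{p_iq_j}{x_i-y_j}.
\end{align*}
Then, with no Bethe equations imposed,
\begin{align}
\cS=d(x)\,a(y)\,K(x|y)\,\Pf(\cB)\,\Pf(\cA-\cB^{-1}).
\label{main-pf}
\end{align}
\end{theorem}

\begin{proof}
For $\ell=3$ we have $R^1_{ij}=x_i-t^2y_j=\alpha_i-\alpha_{N+j}$. We also have $(X_k-Y_l)\Omega_{kl}=t^2x_k-y_l$, which gives $R^2_{ij}=\det(\beta_i,\beta_{N+j})$. Put $Z_k=\alpha_k^3$, so that $Z_i=X_i$ and $Z_{N+j}=Y_j$. Then $\cA$ has the form appearing in (\ref{okada}). For $L=I\cup(N+J)$ with $|I|=|J|=n$ it follows that
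\begin{align*}
\Pf(\cA_L)=(-1)^{\binom n2}\,\frac{\cC_{IJ}[R^1]\,\cC_{IJ}[R^2]}{\cC_{IJ}[1]},
\qquad
\Pf(\cB_L)=(-1)^{\binom n2}\,p_Iq_J\,\cC_{IJ}[R^3],
\end{align*}
whereas $\Pf(\cB_L)=0$ if $|I|\neq|J|$. Thus (\ref{three}) is the left hand side of (\ref{pfsum}), and lemma \ref{l-tau} gives the result.
\end{proof}

Since $P$ is a rescaled Cauchy matrix, $\Pf(\cB)$ and the entries of $\cB^{-1}$ are explicit products.

\section{Scalar product at $\Delta=\pm\frac1{\sqrt2}$}
\label{s-e6}

\subsection{The Lie algebra $\mathfrak e_6$}

We use the decomposition \cite{ada}
\begin{align*}
\mathfrak e_6=(\mathfrak{sl}_3\oplus\mathfrak{sl}_3\oplus\mathfrak{sl}_3)\oplus W\oplus W^*,
\qquad W=\mathbb C^3\otimes\mathbb C^3\otimes\mathbb C^3 .
\end{align*}
The invariant form $(\,,)$ gives roots squared length $2$, and restricts to the natural pairing of $W$ with $W^*$. A basis tensor of $W$ is labelled by three \emph{colours}, one for each factor, and is a root vector. The inner product of two such roots is the number of factors in which the colours agree, minus one. The dual basis tensors of $W^*$ have the opposite roots.

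Let $\rho$ be the $27$-dimensional representation. It satisfies ${\rm tr}\,\rho(G)\rho(G')=6(G,G')$. A non-zero pure tensor $G$ in $W$ or $W^*$ is conjugate to a root vector, so $\rho(G)$ has rank $6$ and square zero. We may therefore factorize
\begin{align}
\rho(G)=UV,\qquad VU=0,
\label{UV}
\end{align}
with $U$ of size $27\times6$ and $V$ of size $6\times27$.

For explicit matrices, let $\rho$ act on triples $(M_1,M_2,M_3)$ of $3\times3$ matrices, with indices read modulo $3$. The element $\xi_1\otimes\xi_2\otimes\xi_3\in W$ sends $M_\nu$ to the matrix $\xi_{\nu+2}\,(\xi_\nu\times M_\nu\xi_{\nu+1})^{\rm T}$ in position $\nu+2$. The element of $W^*$ with the same coordinates acts by the transposed $27\times27$ matrix.

\subsection{Correlation functions of currents}

For $G_1,\ldots,G_n\in\mathfrak e_6$ and distinct points $Z_1,\ldots,Z_n$, let $\Gamma_m(G_1,\ldots,G_n)$ be the vacuum expectation value of the currents $G_1(Z_1)\ldots G_n(Z_n)$ at level $m$. It is rational in the $Z_k$, multilinear and $\mathfrak e_6$-invariant in the $G_k$, and symmetric in the pairs $(G_k,Z_k)$. We use four standard properties \cite{fk,dms}.

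\begin{enumerate}
\item[\bf 1.] The pole at $Z_1=Z_2$ has order at most two, and the coefficient of $(Z_1-Z_2)^{-2}$ is $m\,(G_1,G_2)\,\Gamma_m(G_3,\ldots,G_n)$.
\item[\bf 2.] Levels add in tensor products: $\Gamma_{m+m'}(G_1,\ldots,G_n)=\sum_L\Gamma_m(G_L)\Gamma_{m'}(G_{\bar L})$, summed over all subsets $L$.
\item[\bf 3.] (Frenkel--Kac construction.) If the $G_k$ are root vectors with roots $\alpha_k$, then $\Gamma_1$ vanishes unless $\sum\alpha_k=0$. In that case it is a constant multiple of $\prod_{k<l}(Z_k-Z_l)^{(\alpha_k,\alpha_l)}$.
\item[\bf 4.] (Wick's theorem for charged free fermions in the representation $\rho$, whose currents have level $6$.) $\Gamma_6(G_1,\ldots,G_n)$ is the coefficient of $s_1\cdots s_n$ in the block determinant
\begin{align}
\mathcal D(s)=\det\big(\delta_{kl}+s_k\cK_{kl}\big),\qquad
\cK_{kl}=\frac{\rho(G_k)}{Z_l-Z_k}\quad(k\neq l),\qquad \cK_{kk}=0 .
\label{D}
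\end{align}
\end{enumerate}

\begin{lemma}
\label{l-corr}
For $1\leq i,j\leq n$, place $E_i=\xi_i^1\otimes\xi_i^2\otimes\xi_i^3\in W$ at the point $X_i$ and $F_j=\eta_j^1\otimes\eta_j^2\otimes\eta_j^3\in W^*$ at the point $Y_j$. Then
\begin{align}
\Gamma_1(E_1,\ldots,E_n,F_1,\ldots,F_n)
=\prod_{\nu=1}^3\det\left(\frac{\xi_i^\nu\cdot\eta_j^\nu}{X_i-Y_j}\right)\bigg/
\det\left(\frac1{X_i-Y_j}\right).
\label{corr}
\end{align}
\end{lemma}

\begin{proof}
Both sides are multilinear, so we may assume that all $E_i,F_j$ are basis tensors. Call the colouring \emph{balanced} if, in each of the three factors, every colour occurs equally often among the $E_i$ and among the $F_j$. Both sides vanish for other colourings. For a balanced colouring, Cauchy's formula shows that the right hand side is, up to sign, the product in property {\bf 3}. The left hand side is therefore a constant times the right hand side, and we must show that the constant is $1$.

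We claim that the constant does not change when two of the $E_i$ exchange their colours in one factor. Suppose that $E_1,E_2$ have colours $c\neq c'$ in that factor. Give $E_2$ the colour $c$, and apply to this configuration the invariance under the matrix unit of the corresponding $\mathfrak{sl}_3$ which sends $c$ to $c'$. This yields a linear relation between balanced colourings, with coefficients $\pm1$. It is satisfied by both sides of (\ref{corr}), as both are invariant. Two of its terms are the original colouring and the exchanged one. In every other term $E_1$ and $E_2$ both retain the colour $c$, so the exponent of $X_1-X_2$ is larger by one. The leading coefficients at $X_1=X_2$ of the two special terms must therefore cancel, on either side of (\ref{corr}). This proves the claim.

By such exchanges we can arrange that $E_i$ and $F_i$ have the same colours for every $i$. Letting $X_i\to Y_i$ and using property {\bf 1}, both sides of (\ref{corr}) then have the leading term $\prod_i(X_i-Y_i)^{-2}$.
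\end{proof}

\begin{lemma}
\label{l-sixth}
Let $G_1,\ldots,G_n$ be pure tensors in $W$ or $W^*$ whose third factors have last coordinate zero. Put $\mathcal T(s)=\sum_L\Gamma_1(G_L)\prod_{k\in L}s_k$. Then only those $L$ with equally many elements in $W$ and in $W^*$ contribute, and $\mathcal T(s)^6=\mathcal D(s)$.
\end{lemma}

\begin{proof}
The first assertion follows from invariance under ${\rm diag}(1,1,-2)$ in the third $\mathfrak{sl}_3$, which acts on $G_k$ by $+1$ or $-1$ according as $G_k\in W$ or $G_k\in W^*$.

By properties {\bf 2} and {\bf 4}, the coefficient of $s_1\cdots s_n$ is $\Gamma_6(G_1,\ldots,G_n)$ in both $\mathcal T^6$ and $\mathcal D$. To reach the other coefficients, we show that $\mathcal T$ and $\mathcal D$ obey the same merging rule: if $G_1=G_2$, the limit $Z_2\to Z_1$ is obtained by deleting the second point and replacing $s_1$ by $s_1+s_2$.

For $\mathcal T$ the rule holds because any correlation function containing both points tends to zero. Indeed, in (\ref{corr}) three determinants in the numerator vanish, while the denominator has a simple zero. For $\mathcal D$, write $\rho(G_k)=U_kV_k$ as in (\ref{UV}), with $U_1=U_2$ and $V_1=V_2$. The identity $\det(1+AB)=\det(1+BA)$ gives
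\begin{align}
\mathcal D(s)=\det\big(\delta_{kl}+s_k\cK'_{kl}\big),\qquad
\cK'_{kl}=\frac{V_kU_l}{Z_l-Z_k}\quad(k\neq l),\qquad\cK'_{kk}=0 .
\label{D6}
\end{align}
Here $\cK'_{12}=\cK'_{21}=0$. At $Z_2=Z_1$ the first two block rows of $\cK'$ thus coincide, and so do the first two block columns. Applying the same identity again merges them into one, with weight $s_1+s_2$.

Now replace the $k^{\rm th}$ point by $n_k\geq0$ points, all carrying $G_k$, and let them merge. The coefficient of the product of all the variables tends to $\prod_kn_k!$ times the original coefficient of $\prod_ks_k^{n_k}$. This holds for $\mathcal T^6$ and for $\mathcal D$, so all their coefficients agree.
\end{proof}

\subsection{Determinant expression for $\cS^6$}

\begin{theorem}
\label{th-e6}
Let $t^2=-1$, and put $\phi(s)=(s^2,s,1)$ and $\psi(s)=(1,(1+t)s,ts^2)$. For $1\leq i,j\leq N$ set $Z_i=x_i^4$, $Z_{N+j}=y_j^4$ and
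\begin{align*}
G_i&=-p_i\;\phi(x_i)\otimes\Big(\sum_{l=1}^N\Theta_{il}\,\phi(y_l)\Big)\otimes(x_i^2,1,0)\ \in W,\\
G_{N+j}&=q_j\;\psi(y_j)\otimes\Big(\sum_{k=1}^N\Theta_{kj}\,\psi(x_k)\Big)\otimes(1,y_j^2,0)\ \in W^* .
\end{align*}
Then, with no Bethe equations imposed,
\begin{align}
\cS^6=\big(d(x)\,a(y)\,K(x|y)\big)^6\,\det(1+\cK),
\label{main-e6}
\end{align}
where $\cK$ is defined in (\ref{D}). It may be replaced by the $12N\times12N$ matrix $\cK'$ of (\ref{D6}).
\end{theorem}

\begin{proof}
For $\ell=4$ we have
\begin{align*}
R^1_{ij}=(x_i+y_j)(x_i+ty_j)=\phi(x_i)\cdot\psi(y_j),\qquad
(X_k-Y_l)\,\Omega_{kl}=-(x_k+y_l)(tx_k+y_l)=-\phi(y_l)\cdot\psi(x_k),
\end{align*}
and $R^3_{ij}=x_i^2+y_j^2$. The three pairings between the displayed tensor factors of $G_i$ and $G_{N+j}$ are thus $R^1_{ij}$, $-R^2_{ij}$ and $R^3_{ij}$. By lemma \ref{l-corr}, the $(I,J)$ term of (\ref{three}) is $\Gamma_1(G_L)$ with $L=I\cup(N+J)$. Hence $\tau=\mathcal T(1,\ldots,1)$, and lemmas \ref{l-tau} and \ref{l-sixth} complete the proof.
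\end{proof}

\subsection{Evaluation of $\cS$}

The formulae (\ref{ff}), (\ref{main-pf}) and (\ref{main-e6}) compute $\cS$ in polynomial time for all $x_i,y_j,z_k\in\mathbb Q(t)$. The sixth root causes no ambiguity, since $\mathcal T(s,\ldots,s)$ is the unique polynomial in $s$ with constant term $1$ whose sixth power is $\mathcal D(s,\ldots,s)$.

If a denominator vanishes at the given point, replace $x_i$ by $x_i+i\sigma^2$ and $y_j$ by $y_j+j\sigma^2+\sigma$, where $i,j$ are the indices and $\sigma$ is an indeterminate. As $\sigma\to\infty$ the matrix $\Omega$ is dominated by its diagonal, so it is invertible over $\mathbb Q(t)(\sigma)$, and the other denominators are clearly non-zero there. We compute $\cS$ as a polynomial in $\sigma$ and set $\sigma=0$.

\section{Lattice gases contained in $\cS$}
\label{s-gas}

For the rest of the paper we assume that
\begin{align}
t^3\neq1,\qquad t^4\neq1 ,
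\label{ass}
\end{align}
and we put $\FF=\mathbb Q(t)$. Until the proof of theorem \ref{th-hard}, $t$ is a fixed algebraic number.

\subsection{Reductions and interpolation}

We say that one function \emph{reduces} to another if it can be evaluated over $\FF$ in polynomial time, given an oracle for the other. Each function below is rational of polynomially bounded degree, and its denominator is an explicit product of linear forms. We only ask for its values at \emph{generic} points, meaning points outside a stated list of polynomially many hyperplanes.

We shall repeatedly replace the arguments of such a function by rational functions of at most three parameters. These will have polynomial degree and bit size, and will not lie identically in any of the hyperplanes. The result is a rational function of the parameters with known denominator and polynomial degree. It can be found by interpolation from polynomially many values, and then its Laurent coefficients and limits can be read off.

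\subsection{Freeing the vacuum eigenvalues}

List $x\cup y$ as $s_1,\ldots,s_{2N}$. We call the rapidities generic if the $4N$ numbers $s_k,ts_k$ are distinct and different from $1$.

\begin{lemma}
\label{l-free}
The generalized scalar product reduces to the scalar product of the homogeneous chain, in which $z_1=\cdots=z_M=1$.
\end{lemma}

\begin{proof}
Let $L=4N$ and $M=(2N+1)L+1$, so that $a(s)=(ts-1)^M$ and $d(s)=(s-1)^M$. Given distinct numbers $r_1,\ldots,r_L$, put $\pi_k=1+\eps(r_k-1)$ and $Q_\eps(s)=\prod_k(s-\pi_k)$. Consider the homogeneous scalar product with the rapidities $t^{-1}\pi_k$ adjoined to $x$, and the rapidities $\pi_k$ adjoined to $y$.

In (\ref{sum}) all factors $K$ are regular at $\eps=0$. Each new rapidity placed in $I$ or $J$ contributes $O(\eps^M)$ through $a$ or $d$, and a pole of order less than $L$ through $f$. Terms with at least one such rapidity are therefore $O(\eps^{M-L})=O(\eps^{2NL+1})$. In the other terms we remove the new rapidities from $K(x_{\bar I}|y_{\bar J})$ by (\ref{rec}), and use
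\begin{align*}
f(t^{-1}\pi_k,x_i)=t\,\frac{x_i-\pi_k}{tx_i-\pi_k},\qquad
f(y_j,\pi_k)=\frac{ty_j-\pi_k}{y_j-\pi_k}.
\end{align*}
The total power of $t$ is independent of $I$. Up to an explicit factor which is finite and non-zero at $\eps=0$, these terms add up to the generalized scalar product of $x,y$ with vacuum eigenvalues
\begin{align}
\tilde a(s)=a(s)\,Q_\eps(s),\qquad \tilde d(s)=d(s)\,Q_\eps(ts).
\label{newad}
\end{align}
The latter is a polynomial in $\eps$ of degree at most $2NL$. We thus recover it exactly, and may set $\eps=1$. The roots of $Q_1$ are $r_1,\ldots,r_L$.

Now choose these roots to be $s_k+\theta c_k$ and $ts_k+\theta c'_k$ for $1\leq k\leq2N$. Modulo $\theta^2$, the values $\tilde a(s_k)$ and $\tilde d(s_k)$ are known non-zero multiples of $\theta c_k$ and $\theta c'_k$. Every term of (\ref{sum}) contains $2N$ such values. The coefficient of $\theta^{2N}$ is therefore the generalized scalar product, with eigenvalues that we can prescribe freely through $c_k,c'_k$.
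\end{proof}

\subsection{Definition of $\cZ_g$}

For a symmetric rational function $g$, positions $\zeta_1,\ldots,\zeta_n$ and activities $c_1,\ldots,c_n$, define the lattice gas partition function
\begin{align*}
\cZ_g=\sum_{I\subseteq\{1,\ldots,n\}}\ \prod_{i\in I}c_i\prod_{i<j\in I}g(\zeta_i,\zeta_j).
\end{align*}
The positions are generic if $\zeta_i\neq0$, and $\zeta_i\neq t^k\zeta_j$ for $i\neq j$ and $|k|\leq4$. We need the three pair weights
\begin{align}
g_1=\frac{\kappa_0\kappa_2}{\kappa_1^2},\qquad
g_2=\frac{\kappa_3}{\kappa_1},\qquad
g_3=\frac{\kappa_3^2\kappa_4}{\kappa_0\kappa_1^2}.
\label{g123}
\end{align}

\subsection{From $\cS$ to $\cZ_{g_1}$}

\begin{lemma}
\label{l-gadget}
$\cZ_{g_1}$ reduces to the generalized scalar product.
\end{lemma}

\begin{proof}
Take $N=2n$, with the two sets of rapidities $x\cup x'$ and $y\cup y'$ given by
\begin{align*}
y_i=\zeta_i+\eps^2,\qquad x_i=\zeta_i+2\eps^2,\qquad
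x'_i=t(\zeta_i+3\eps^2),\qquad y'_i=t(\zeta_i+4\eps^2).
\end{align*}
Prescribe the pairs $(a,d)$ at $y_i,\,y'_i,\,x_i,\,x'_i$ to be $(0,1),\,(1,0),\,(\eps^3,1),\,(c_i\eps^{-3},1)$, respectively. Only one set $J$ survives in (\ref{sum}). After division by $f(y,y')$ we are left with
\begin{align}
\sum_{S}a(S)\,K(y|S)\,K(\bar S|y')\,f(\bar S,S)
=\frac1{\mathcal V}\sum_S\pm\,a(S)\cdot h(y,S)\det\Omega(y|S)\cdot h(\bar S,y')\det\Omega(\bar S|y')\cdot h(\bar S,S).
\label{frozen}
\end{align}
Here $S$ runs over the $n$-element subsets of $x\cup x'$. The denominator $\mathcal V$ is the product of the Vandermonde determinants of $x\cup x'$, $y$ and $y'$, and is non-zero at $\eps=0$.

Zeros and poles at $\eps=0$ arise only between rapidities with the same index $i$. Examining row $i$ of $\Omega(y|S)$ and column $i$ of $\Omega(\bar S|y')$, we find the following lower bounds for the power of $\eps$ contributed by that index:
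\begin{align*}
\begin{array}{c|cccc}
S\cap\{x_i,x'_i\}&\emptyset&\{x_i\}&\{x'_i\}&\{x_i,x'_i\}\\ \hline
a(S)&0&3&-3&0\\
h(y,S)\det\Omega(y|S)&0&-2&0&0\\
h(\bar S,y')\det\Omega(\bar S|y')&0&-2&0&0\\
h(\bar S,S)&0&0&2&0\\ \hline
\text{total}&0&-1&-1&0
\end{array}
\end{align*}
The coefficient of $\eps^{-n}$ in (\ref{frozen}) hence comes from the sets $S$ which contain exactly one of $x_i,x'_i$ for each $i$. Put $\sigma_i=0$ if $x_i\in S$ and $\sigma_i=1$ if $x'_i\in S$, and order $S$ and $\bar S$ by the index $i$.

Up to a global sign, the sign in (\ref{frozen}) is now $(-1)^{\sum\sigma_i}$. Both determinants are dominated by their diagonals. Thus the leading coefficient of a term is $\prod_ic_i^{\sigma_i}$, times explicit non-zero factors that each depend on a single $\sigma_i$, times the part of $h(\bar S,S)$ which couples different indices. For $i<j$ this part is
\begin{align*}
(t^{2-\sigma_i}\zeta_i-t^{\sigma_j}\zeta_j)(t^{2-\sigma_j}\zeta_j-t^{\sigma_i}\zeta_i)
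=-t^2\kappa_{2-\sigma_i-\sigma_j}
=-t^2\kappa_2\left(\frac{\kappa_1}{\kappa_2}\right)^{\sigma_i+\sigma_j}g_1^{\sigma_i\sigma_j},
\end{align*}
all functions being evaluated at $(\zeta_i,\zeta_j)$. The coefficient of $\eps^{-n}$ is therefore a known non-zero multiple of $\cZ_{g_1}$, with each $c_i$ rescaled by a known non-zero number.
\end{proof}

\subsection{Bound states}

The next step is the one that fails at $\Delta=\pm\frac12$ and $\Delta=\pm\frac1{\sqrt2}$.

\begin{lemma}
\label{l-bind}
$\cZ_{g_3}$ reduces to $\cZ_{g_2}$, and $\cZ_{g_2}$ reduces to $\cZ_{g_1}$. Moreover, $g_3(x,y)$ has a pole of order exactly two at $x=y$.
\end{lemma}

\begin{proof}
We have
\begin{align*}
\kappa_m(x,tx)=(1-t^{1+m})(1-t^{1-m})\,x^2,\qquad
\kappa_m(x,x)=(1-t^m)(1-t^{-m})\,x^2 .
\end{align*}
By (\ref{ass}), $g_1$ and $g_2$ have a pole at $y=tx$. Also $\kappa_1,\kappa_3,\kappa_4$ are non-zero at $y=x$, which gives the statement about $g_3$.

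Let $g$ be $g_1$ or $g_2$. For each $i$ place particles at $\zeta_i$ and $\zeta'_i=t(\zeta_i+\eps^2)$, with activities $\eps$ and $c_i/(\eps\,g(\zeta_i,\zeta'_i))$. Both activities tend to zero with $\eps$, but the two particles together have weight $c_i$. Since $g(tx,ty)=g(x,y)$, the limit $\eps\to0$ is the gas with activities $c_i$ and pair weight
\begin{align*}
g^+(x,y)=g(x,y)^2\,g(tx,y)\,g(x,ty).
\end{align*}
From $\kappa_m(tx,y)\kappa_m(x,ty)=t^2\kappa_{m+1}(x,y)\kappa_{m-1}(x,y)$ and $\kappa_{-1}=\kappa_1$ we get $g_1^+=g_2$ and $g_2^+=g_3$.
\end{proof}

\section{Scalar product at the remaining values of $\Delta$}
\label{s-hard}

Because of the double pole of $g_3$, any number of particles can be bound into a rigid cluster. By deforming the shapes of the clusters we will give them arbitrary pair interactions.

\subsection{Clusters and multipoles}

Fix $n\geq1$ and an indeterminate $\lambda$. For $1\leq i<j\leq2n$ let
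\begin{align*}
L_{ij}(\xi,\xi')=\log g_3(\lambda^i\xi,\lambda^j\xi'),
\end{align*}
with the branch that vanishes as $\lambda\to\infty$. Write $\ev\Phi=\Phi(1)$. A \emph{multipole of order $r$} is a functional $\Phi\mapsto\sum_{k=1}^r\mu_k\,\Phi^{(k)}(1)/k!$ with $\mu_k\in\FF(\lambda)$.

\begin{lemma}
\label{l-multi}
Let $D_1,\ldots,D_{2n}$ be multipoles of order $r$, let $b=rn+2$, and define
\begin{align}
\mathcal Y(\eta)=\sum_{I\subseteq\{1,\ldots,2n\}}(-1)^{|I|}\prod_{i<j\in I}
\exp\Big(\big((b\ev+\eta D_i)\otimes(b\ev+\eta D_j)\big)L_{ij}\Big).
\label{Y}
\end{align}
The coefficient of $\eta^n$ in $\mathcal Y$ lies in $\FF(\lambda)$, and its computation reduces to $\cZ_{g_3}$.
\end{lemma}

\begin{proof}
Let $\mu_{ik}$ be the coefficients of $D_i$, with $\mu_{ik}=0$ for $k>r$. We first find polynomials $\xi_{il}\in\FF(\lambda)[\eps,\theta]$, for $1\leq l\leq b$, such that $\xi_{il}=l$ at $\theta=0$ and
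\begin{align}
\sum_{l=1}^b\xi_{il}^{\,k}\equiv\sum_{l=1}^bl^k+\theta\,\eps^{r-k}\mu_{ik}\pmod{\theta^{n+1}},
\qquad1\leq k\leq b .
\label{power}
\end{align}
Newton's identities give the monic polynomial of degree $b$ whose roots have these power sums. At $\theta=0$ its roots are $1,\ldots,b$, which are simple, and Newton iteration lifts them modulo $\theta^{n+1}$ in polynomial time. This use of truncated roots is due to Bl\"aser and Jindal \cite{bj}.

Let cluster $i$ consist of $b$ particles at the positions $\lambda^i(1+\eps\xi_{il})$. We work in the ring $\FF(\lambda)[[\eps,\theta]]$. The pair weight is a unit between different clusters, and by lemma \ref{l-bind} it is $\eps^{-2}$ times a unit within a cluster. Give the particles with $l\geq2$ the activity $\eps^{b-1}$. Choose the remaining activity so that the full cluster has weight $-1$; it is then also $\eps^{b-1}$ times a unit. A set of $m$ particles from one cluster has weight $O(\eps^{m(b-m)})$, which is $O(\eps^{rn+1})$ if $0<m<b$. Modulo $\eps^{rn+1}$, every cluster is thus full or empty.

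Put $\ev_\eps\Phi=\sum_{l=1}^b\Phi(1+\eps l)$. Expanding $\Phi$ at $1$ and using (\ref{power}), we find
\begin{align*}
\sum_{l=1}^b\Phi(1+\eps\xi_{il})\equiv(\ev_\eps+\theta\eps^rD_i)\,\Phi\pmod{\theta^{n+1},\ \eps^{b+1}}.
\end{align*}
Hence, modulo $\theta^{n+1}$ and $\eps^{rn+1}$, the partition function $\cZ_{g_3}$ equals (\ref{Y}) with $b\ev$ replaced by $\ev_\eps$ and with $\eta=\theta\eps^r$. This expression is a power series in $\eps$ and $\eta$, and $\ev_0=b\ev$. Its coefficient of $\theta^n\eps^{rn}$ is therefore the coefficient of $\eta^n$ in $\mathcal Y$.
\end{proof}

\subsection{Choice of the multipoles}

The hafnian of a symmetric $2n\times2n$ matrix $H$ is the sum of $\prod H_{ij}$ over all perfect matchings of $\{1,\ldots,2n\}$. For $H=\left(\begin{smallmatrix}0&A\\A^{\rm T}&0\end{smallmatrix}\right)$ it is the permanent of $A$.

\begin{lemma}
\label{l-haf}
Given $H$ with entries in $\FF$, one can construct in polynomial time multipoles $D_1,\ldots,D_{2n}$, linear in $H$ and of order polynomial in $n$, such that the coefficient of $\eta^n$ in (\ref{Y}) tends to $b^n\haf H$ as $\lambda\to\infty$.
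\end{lemma}

\begin{proof}
By (\ref{g123}),
\begin{align}
g_3(x,y)=\prod_{k\in\{0,\pm1,\pm3,\pm4\}}\Big(1-\frac{t^kx}{y}\Big)^{n_k}
\label{g3prod}
\end{align}
with integers $n_k$. Fix $i$, and consider the rational functions $\partial_\xi L_{ij}(\xi,1)$ for $j>i$. They are non-zero, regular at $\xi=0$ and vanish at infinity. Each has at most seven poles, all simple, and no two of them share a pole. A non-trivial linear combination of them is therefore non-zero, with a numerator of degree less than $14n$. It cannot vanish to order $14n$ at $\xi=0$.

Writing $[\xi^k]$ for the Taylor coefficient at $0$, it follows that the linear system
\begin{align}
\sum_{k=1}^{14n}m_{ik}\,[\xi^k]L_{ij}(\xi,1)=H_{ij},\qquad i<j\leq2n,
\label{lin}
\end{align}
has independent rows. Cramer's rule gives a solution $m_{ik}\in\FF(\lambda)$ which is linear in $H$. It satisfies $m_{ik}=O(\lambda^e)$ as $\lambda\to\infty$, for an integer $e\geq0$ bounded by a polynomial in $n$.

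Put $r_0=\max(14n,2e)$ and $r=2r_0$. A Laurent polynomial with exponents in $[-r_0,r_0]$ is determined by its Taylor coefficients of orders $0,\ldots,r$ at $1$. So there is a unique multipole $D_i$ of order $r$ with
\begin{align*}
D_i\,\xi^k=m_{ik}\quad(1\leq k\leq14n),\qquad D_i\,\xi^k=0\quad\text{for all other }|k|\leq r_0 .
\end{align*}
Its coefficients are $O(\lambda^e)$.

By (\ref{g3prod}) we have $L_{ij}=\sum_{l\geq1}\lambda^{-l}L_{ij}^{(l)}$, where $L_{ij}^{(l)}$ is a polynomial in $\xi$ and $1/\xi'$ of degree at most $l$ in each. The terms with $l\leq r_0$ are annihilated by $D_j$ acting on $\xi'$, and $D_i$ acts on them as $\sum_km_{ik}[\xi^k]$. The terms with $l>r_0$ contribute $O(\lambda^{2e-r_0-1})$ to the exponent in (\ref{Y}), and likewise to the left hand side of (\ref{lin}). Since $L_{ij}(1,1)=O(\lambda^{-1})$, the exponent equals $\eta bH_{ij}+O(\lambda^{-1})$. Coefficient by coefficient,
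\begin{align*}
\lim_{\lambda\to\infty}\mathcal Y(\eta)
=\sum_I(-1)^{|I|}\prod_{i<j\in I}\exp(\eta bH_{ij})
=\sum_{\mathcal G}\ \prod_{\{i,j\}\in\mathcal G}\big(\exp(\eta bH_{ij})-1\big),
\end{align*}
where, by inclusion and exclusion, $\mathcal G$ runs over the graphs on $\{1,\ldots,2n\}$ with no isolated vertex. Such a graph has at least $n$ edges, and exactly $n$ only if it is a perfect matching. The coefficient of $\eta^n$ is thus $b^n\haf H$.
\end{proof}

\subsection{Complexity of $\cS$}

\begin{theorem}
\label{th-hard}
Suppose that $t^3\neq1$ and $t^4\neq1$, that is, $\Delta\notin\{0,\pm\frac12,\pm\frac1{\sqrt2},\pm1\}$. The following statements hold already for the homogeneous chain.
\begin{enumerate}
\item[\bf 1.] If $t$ is algebraic, the evaluation of $\cS$ at $x_i,y_j\in\mathbb Q(t)$, with $M$ given in unary, is $\#\mathrm P$-hard under polynomial-time Turing reductions.
\item[\bf 2.] For arbitrary complex $t$, suppose that some fixed power $\cS^m$, $m\geq1$, is computed by arithmetic circuits over $\mathbb C$ of size polynomial in $M$, with divisions allowed. Then the permanent has circuits of polynomial size, so that $\mathrm{VP}=\mathrm{VNP}$.
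\end{enumerate}
Both statements also hold for the XXX chain, which takes the place of $\Delta=\pm1$, with $\mathbb Q(t)$ read as $\mathbb Q$.
\end{theorem}

\begin{proof}
By lemmas \ref{l-haf} and \ref{l-multi} the permanent reduces to $\cZ_{g_3}$. By lemmas \ref{l-bind}, \ref{l-gadget} and \ref{l-free}, $\cZ_{g_3}$ reduces to the homogeneous scalar product. The permanent is $\#\mathrm P$-hard \cite{val}, which proves {\bf 1}.

For {\bf 2} we use two standard facts about families of polynomials of polynomially bounded degree over $\mathbb C$ \cite{bur}. Divisions can be removed from a circuit at polynomial cost (Strassen), and factors of a polynomial with small circuits have small circuits (Kaltofen). We may therefore assume that $m=1$. Each of our reductions consists of substitutions, arithmetic operations and interpolation at fixed nodes, and does not use that $t$ is algebraic. It turns a circuit for one function into a circuit of polynomial size for the next. After each step we multiply by the known denominator and remove divisions, so that the next substitution is legitimate. As the number of steps is fixed, we obtain circuits of polynomial size for the permanent, which is $\mathrm{VNP}$-complete \cite{bur}.

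For the XXX chain, (\ref{ad})--(\ref{sum}) hold with every shifted argument $t^ks$ replaced by $s+k$, and the remaining scalar factors $t$ replaced by $1$ \cite{kbi}. Make the same replacements in \S\ref{s-gas} and in this section. Then $\kappa_m(x,y)=(x-y)^2-m^2$, so $\kappa_m(x,x+1)=1-m^2$ and $\kappa_m(x,x)=-m^2$. The poles required in lemma \ref{l-bind} are present. The factors in (\ref{g3prod}) become $1-(x+k)/y$, and $L_{ij}$ keeps the properties used in lemma \ref{l-haf}. All other steps are unchanged.
\end{proof}

Statement {\bf 2} applies to any expression assembled from polynomially many determinants and Pfaffians of polynomial size, provided that their entries can be computed in polynomially many arithmetic operations. Slavnov's formula is of this kind, as are (\ref{ff}), (\ref{main-pf}) and (\ref{main-e6}). Assuming $\mathrm{VP}\neq\mathrm{VNP}$, we conclude that a power of the scalar product admits such an expression without the Bethe equations if and only if
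\begin{align*}
\Delta\in\Big\{0,\ \pm\tfrac12,\ \pm\tfrac1{\sqrt2}\Big\}.
\end{align*}

\end{document}
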